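\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\n}{^{(n)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pmin}{\underline{\pi}}
\newcommand{\pmax}{\overline{\pi}}

\begin{document}

\title[A Short Proof of the Encounter-Mating Fluid Limit]
{A Short Proof of the Fluid Limit for the Poisson Encounter-Mating Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{92D25, 60J28, 60F15.}
\keywords{Pair formation, mating pattern, fluid limit, random time change,
compactness.}

\begin{abstract}
The Poisson encounter-mating model is a Markov chain that records how $n$
females and $n$ males of finitely many types settle into permanent pairs.
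G\"un and Yilmaz proved that the rescaled chain converges almost surely, on
bounded time intervals, to the solution of a system of ODEs. In this note, we
give a short proof of their theorem under the same hypotheses. First, we use
the strong law for Poisson processes and the Arzel\`a--Ascoli theorem to
construct the solution and to prove convergence in a single step. No
probability has to be estimated, and no error bound for the drift is needed.
Then, by monotonicity, we make the convergence uniform over all times. This
includes their law of large numbers for the mating pattern.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The model}

Take $n$ females and $n$ males, each having a type in $[k]:=\{1,\dots,k\}$.
There are $x_i\n$ females of type $i$ and $y_j\n$ males of type $j$, and nobody
is paired at time zero. A single female of type $i$ initiates encounters at
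rate $\alpha_i$, and a single male of type $j$ does so at rate $\beta_j$. The
other party to an encounter is a uniformly chosen single of the opposite sex.
When a type-$i$ female and a type-$j$ male meet, they pair for life with
probability $p_{ij}$, and both stay single otherwise. The standing assumptions
are that
\[
\pi_{ij}:=p_{ij}(\alpha_i+\beta_j)>0,\qquad i,j\in[k],
\]
and that the type frequencies converge as $n\to\infty$:
\begin{equation}\label{conv}
n^{-1}x_i\n\to x_i,\qquad n^{-1}y_j\n\to y_j,\qquad i,j\in[k].
\end{equation}
This convergence may be arbitrarily slow, and some of the limits may be zero.

Our notation follows \cite{GY}. For a $k\times k$ matrix $M$, the symbols
$M_{i,\cdot}$, $M_{\cdot,j}$ and $M_{tot}$ stand for the sums of its entries
over row $i$, over column $j$ and over the whole matrix, and
$|M|:=\max_{i,j}|M_{ij}|$. Let $Q_{ij}\n(t)$ count the pairs of a type-$i$
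female and a type-$j$ male formed by time $t$. The pair-type process $Q\n$ is
the Markov chain that starts from the zero matrix and, in a state $M$ with
$M_{tot}<n$, raises its $ij$-th entry by one at rate
\begin{equation}\label{rates}
\frac{\pi_{ij}\big(x_i\n-M_{i,\cdot}\big)\big(y_j\n-M_{\cdot,j}\big)}
{n-M_{tot}}.
\end{equation}
It is absorbed at the a.s.\ finite time $T_n$ of its $n$-th jump. The final
state $Q\n(T_n)$ is known as the mating pattern.

\subsection{Previous results}\label{subsecprev}

Encounter-mating models go back to Gimelfarb \cite{Gim}, and the version above
was introduced by G\"un and Yilmaz in \cite{GYsem}. The main theorem of their
second paper \cite[Theorem 2.1]{GY} is the fluid limit: almost surely,
$n^{-1}Q\n$ converges on bounded time intervals to a deterministic function $Q$
that solves a system of ODEs. They deduce by a hitting time argument that
$n^{-1}Q\n(T_n)$ converges to $Q(\infty):=\lim_{t\to\infty}Q(t)$
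\cite[Theorem 2.5]{GY}. Their analysis of panmixia and assortative mating in
infinite populations rests on this law of large numbers (LLN).

Fluid limits of this kind originate with Kurtz \cite{K70,K78}. The usual proof
starts from a solution of the ODEs and bounds its distance from the chain by
Gronwall's inequality. Streamlined accounts are given by Ethier and Kurtz
\cite[Theorem 11.2.1]{EK}, Darling and Norris \cite{DN} and, in discrete time,
Warnke \cite{War}. The only proof for the present model that we know of is the
one in \cite{GY}, and it takes this route. It therefore evaluates the limiting
drift along the rescaled chain. This causes a difficulty, explained in
\cite[Remark 2.4]{GY}: the chain need not lie in the state space of the limit,
and outside that space the limiting drift becomes singular as the singles run
out. The remedy there has two parts. One is a list of bounds on the derivatives
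of the drift and on its dependence on $n$, inside and outside the state space
\cite[Lemma 2.2]{GY}. The other is a large deviation argument, in a
reparametrized model, showing that a positive fraction of the population is
still single at any fixed time \cite[Lemma 2.3]{GY}. The error is then split
into three terms and controlled with the inequalities of Doob and Gronwall and
the Borel--Cantelli lemma.

\subsection{Overview of results}

In Section \ref{subsecFL}, we reprove the fluid limit, including the existence
of $Q$ (Theorem \ref{thmFL}). The idea is to let $n\to\infty$ along a
subsequence before looking at the limiting drift. A subsequential limit lies in
the correct state space automatically, so the difficulty just described never
arises and both parts of the remedy can be dropped. The same step produces a
solution of the ODEs that is defined for all times and stays in the state
space. What remains is to see that there is only one such solution, which holds
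because the drift is smooth wherever a solution can go.

In Section \ref{subsecLLN}, we show in a few lines that, almost surely,
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\big|n^{-1}Q\n(t)-Q(t)\big|=0
\]
(Theorem \ref{thmLLN}). This formally stronger statement contains the LLN for
the mating pattern, so the hitting time argument is not needed either.

\subsection{Some remarks}

The scheme of our proof is not new. Fixing a sample path, extracting a limit of
Lipschitz time changes and then identifying the limit is a standard way of
obtaining fluid models of queueing networks; see Dai \cite{Dai} and Chen
\cite{Chen}. Solving an ODE by compactness is Peano's method, and the use of
the Poisson strong law to remove the noise is as in \cite[Chapter 11]{EK}. The
elementary bound \eqref{decay} below appears in \cite{GY}. The contribution of
this note is the observation that, in this scheme, the inequality
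\eqref{total} replaces all of the other model-specific estimates. The price is
that the argument gives no rate of convergence.

Besides calculus and the bounded convergence theorem, the proofs of the two
theorems use two classical facts.
\begin{itemize}
\item[(i)] (Strong law.) A rate-one Poisson process $J$ satisfies $J(v)/v\to1$
a.s.\ as $v\to\infty$.
\item[(ii)] (Arzel\`a--Ascoli.) A sequence of functions
$[0,\infty)\to\mathbb{R}^d$ that vanish at $0$ and share a Lipschitz constant
has a subsequence converging locally uniformly (that is, uniformly on bounded
intervals) to a continuous function.
\end{itemize}

\section{Fluid limit and LLN}\label{sec2}

\subsection{Fluid limit of the pair-type process}\label{subsecFL}

Let
\[
\cE:=\big\{M\in[0,\infty)^{k\times k}:\ M_{i,\cdot}\le x_i,\
M_{\cdot,j}\le y_j\ \text{for all }i,j\in[k]\big\},
\]
and for $M\in\cE$ let $F(M)$ be the matrix with entries
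\begin{equation}\label{drift}
F_{ij}(M):=
\begin{cases}
\dfrac{\pi_{ij}(x_i-M_{i,\cdot})(y_j-M_{\cdot,j})}{1-M_{tot}}
&\text{if }M_{tot}<1,\\[1ex]
0&\text{if }M_{tot}=1.
\end{cases}
\end{equation}
Define $\cE\n$ and $F\n$ in the same way, with $n^{-1}x_i\n$ and $n^{-1}y_j\n$
in place of $x_i$ and $y_j$. The rescaled process $q\n:=n^{-1}Q\n$ lives in
$\cE\n$, and the rate in \eqref{rates} equals $nF_{ij}\n(n^{-1}M)$. As in
\cite{GY}, all of the chains are constructed on one probability space
$(\Omega,\mathcal{F},\PP)$ from independent rate-one Poisson processes $J_{ij}$,
$i,j\in[k]$, by the random time change \cite[Section 6.4]{EK}
\begin{equation}\label{clock}
q_{ij}\n(t)=n^{-1}J_{ij}\big(n\Lambda_{ij}\n(t)\big),\qquad
\Lambda\n(t):=\int_0^tF\n\big(q\n(s)\big)\,ds.
\end{equation}

\begin{theorem}[G\"un and Yilmaz]\label{thmFL}
There is exactly one continuous function $Q:[0,\infty)\to\cE$ such that
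\begin{equation}\label{ode}
Q(t)=\int_0^tF(Q(s))\,ds,\qquad t\ge0.
\end{equation}
Moreover, $\PP$-a.s., for every $T\in[0,\infty)$,
\[
\lim_{n\to\infty}\ \sup_{0\le t\le T}\big|n^{-1}Q\n(t)-Q(t)\big|=0.
\]
\end{theorem}

We prepare the proof with one inequality and one lemma. Put
$\pmin:=\min_{i,j}\pi_{ij}$ and $\pmax:=\max_{i,j}\pi_{ij}$. For $M\in\cE$, the
$k$ numbers $x_i-M_{i,\cdot}$ are non-negative and add up to $1-M_{tot}$, and
the same is true of the $k$ numbers $y_j-M_{\cdot,j}$. Hence the entries of
$F(M)$ are non-negative, and
\begin{equation}\label{total}
\pmin\,(1-M_{tot})\le\sum_{i,j}F_{ij}(M)\le\pmax\,(1-M_{tot}).
\end{equation}
For the same reason, both statements hold for $F\n$ on $\cE\n$.

From now on, a \emph{solution} means a continuous function
$Q:[0,\infty)\to\cE$ satisfying \eqref{ode}.

\begin{lemma}\label{lemuniq}
There is at most one solution, and any solution satisfies
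\begin{equation}\label{decay}
e^{-\pmax t}\le1-Q_{tot}(t)\le e^{-\pmin t},\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
If $Q$ is a solution, then $Z:=1-Q_{tot}$ is absolutely continuous with
$Z(0)=1$, and $-\pmax Z\le Z'\le-\pmin Z$ a.e.\ by \eqref{total}. So
$e^{\pmax t}Z(t)$ is non-decreasing and $e^{\pmin t}Z(t)$ is non-increasing,
which gives \eqref{decay}.

Up to any time $T$, every solution thus stays in the compact convex set
$\{M\in\cE:\ 1-M_{tot}\ge e^{-\pmax T}\}$. On this set $F$ is a rational
function whose denominator does not vanish, so it has some Lipschitz constant
$L>0$, and the textbook uniqueness argument applies. Namely, for two solutions
$Q$ and $R$, let $D:=\max_{t\le T}e^{-2Lt}|Q(t)-R(t)|$. Then
\[
|Q(t)-R(t)|\le L\int_0^tDe^{2Ls}\,ds\le\tfrac12De^{2Lt},\qquad t\le T,
\]
so $D\le D/2$ and $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFL}]
Fix a sample point at which $J_{ij}(v)/v\to1$ for all $i,j\in[k]$. Almost every
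point has this property, and the rest of the proof is deterministic.

Given $\varepsilon>0$, there is a $C<\infty$ such that
$|J_{ij}(v)-v|\le C+\varepsilon v$ for all $v\ge0$ and $i,j\in[k]$. The
functions $\Lambda\n$ vanish at $0$, and they are $\pmax$-Lipschitz by
\eqref{total}. Therefore \eqref{clock} gives
$|q\n(t)-\Lambda\n(t)|\le C/n+\varepsilon\pmax t$. As $\varepsilon$ is
arbitrary,
\begin{equation}\label{noise}
q\n-\Lambda\n\to0\quad\text{locally uniformly.}
\end{equation}

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence
along which $\Lambda\n$ converges locally uniformly to a continuous function
$Q$. By \eqref{noise}, $q\n$ has the same limit. The inequalities defining
$\cE\n$ pass to the limit by \eqref{conv}, so $Q$ takes values in $\cE$. Along
this further subsequence, for each $s\ge0$,
\[
F\n\big(q\n(s)\big)\to F(Q(s)).
\]
Indeed, if $Q_{tot}(s)<1$, this is read off from \eqref{drift} and
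\eqref{conv}. If $Q_{tot}(s)=1$, the right-hand side is zero, and by
\eqref{total} the left-hand side has norm at most
$\pmax\,(1-q_{tot}\n(s))\to0$. Bounded convergence in the definition of
$\Lambda\n$ now yields \eqref{ode}.

Thus a solution exists. By Lemma \ref{lemuniq} it is the only one, so it
depends neither on the subsequence nor on the sample point. Since every
subsequence of $(q\n)$ has a further subsequence converging locally uniformly
to this one function, the whole sequence does.
\end{proof}

\subsection{LLN for the mating pattern}\label{subsecLLN}

The entries of $Q$ are non-decreasing and bounded, so
$Q(\infty)=\lim_{t\to\infty}Q(t)$ exists. The second assertion below is
\cite[Theorem 2.5]{GY}.

\begin{theorem}\label{thmLLN}
$\PP$-a.s.,
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\big|n^{-1}Q\n(t)-Q(t)\big|=0
\qquad\text{and}\qquad
\lim_{n\to\infty}n^{-1}Q\n(T_n)=Q(\infty).
\]
\end{theorem}

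\begin{proof}
The entries of $q\n$ are non-decreasing and their sum never exceeds $1$. So,
after time $T$, none of them grows by more than $1-q_{tot}\n(T)$. The same
reasoning applies to $Q$, and hence
\[
\sup_{t\ge0}\big|q\n(t)-Q(t)\big|\le\sup_{t\le T}\big|q\n(t)-Q(t)\big|
+\big(1-q_{tot}\n(T)\big)+\big(1-Q_{tot}(T)\big).
\]
By Theorem \ref{thmFL} and \eqref{decay}, the right-hand side tends to
$2(1-Q_{tot}(T))\le2e^{-\pmin T}$ as $n\to\infty$. Letting $T\to\infty$ proves
the first assertion. The second follows because $q\n$ is constant from time
$T_n$ on, so that
\[
\big|q\n(T_n)-Q(\infty)\big|=\lim_{t\to\infty}\big|q\n(t)-Q(t)\big|
\le\sup_{t\ge0}\big|q\n(t)-Q(t)\big|.\qedhere
\]
\end{proof}

\begin{remark}
We have used the coupling \eqref{clock} because the theorems of \cite{GY} are
stated for it, but the conclusions hold for every coupling of the chains. To
see this, first drive each $Q\n$ by its own Poisson processes $J_{ij}\n$,
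independent for different $n$. The fourth moment of $n^{-1}J_{ij}\n(nu)-u$ is
$3u^2n^{-2}+un^{-3}$, which is summable in $n$. Hence, almost surely,
$n^{-1}J_{ij}\n(nu)\to u$ for all rational $u\ge0$, and by monotonicity the
convergence is locally uniform in $u$. This gives \eqref{noise}, the only place
where the Poisson processes were used, so Theorem \ref{thmLLN} holds for
independent chains. By the second Borel--Cantelli lemma,
\[
\sum_{n\ge1}\PP\Big(\sup_{t\ge0}\big|n^{-1}Q\n(t)-Q(t)\big|>\varepsilon\Big)
<\infty\qquad\text{for every }\varepsilon>0.
\]
This sum involves only the law of each chain separately, and the first
Borel--Cantelli lemma turns it into almost sure convergence under any coupling.
\end{remark}

\end{document}
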